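# Sudden freezing in the random satisfiable process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random satisfiable process scans all $k$-clauses over $n$ variables in random order and keeps a clause whenever the formula stays satisfiable. Krivelevich, Sudakov and Vilenchik showed that once $m\ge c(k)n$ clauses have been scanned, with $c(k)$ sufficiently large, nearly all variables are frozen and the others form components of logarithmic size.

We determine when this structure appears. Let $\tau$ be the step of the first rejection, and let $\omega\to\infty$ arbitrarily slowly. For large $k$, only $o(n)$ variables are frozen at step $\tau-\omega$. At step $\tau+\omega$ all but $(\frac12+o_k(1))2^{-k}n$ are frozen, and from then on all components have at most $\ln n$ variables.

For every $k\ge3$, the frozen fraction jumps from $o(1)$ to at least an explicit constant inside the same window. We also find the exact exponential rate at which the remaining variables freeze, and the sharp threshold for a unique solution.

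## 1 Introduction

Random $k$-CNF formulas of high density are almost never satisfiable, so a model of dense satisfiable formulas has to force satisfiability. One can plant a solution, or condition on the existence of one. One can also build the formula clause by clause and refuse any clause that would destroy all solutions. This last model, the **random satisfiable process**, is due to Krivelevich, Sudakov and Vilenchik [17].

Fix $k\ge3$ and order the $M=2^k\binom nk$ clauses over $x_1,\dots,x_n$ uniformly at random. Scan them in this order, accepting a clause if the formula remains satisfiable with it and rejecting it otherwise. Let $F_m$ be the formula after $m$ clauses have been scanned.

A variable is **frozen** if it has the same value in all solutions. Let $f_m$ be the number of frozen variables of $F_m$, and put $U_m=n-f_m$. The **residual formula** is obtained by substituting the frozen values and deleting satisfied clauses and false literals. Its **components** are those of the graph joining variables that share a clause. We write *whp* for "with probability tending to $1$ as $n\to\infty$".

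The main theorem of [17] says that if $m/n\ge c(k)$, a sufficiently large constant, then whp

- (i) $U_m\le e^{-\Omega(m/n)}n$;
- (ii) the residual formula has components of at most logarithmic size;
- (iii) $F_m$ has at most $\exp(e^{-\Omega(m/n)}n)$ solutions.

The authors indicate that $c(k)=c_02^k$ for an undetermined absolute constant $c_0$. Their theorem does not cover the densities between the satisfiability threshold and $c(k)$.

### 1.1 Our Contribution

Let $\tau$ be the index of the first rejected clause. This is the step at which the unrestricted random formula becomes unsatisfiable. We use two known facts about it.

First, $\tau/n$ converges in probability to a constant $r_k\le 2^k\ln2$. This was proved by Ding, Sly and Sun [9] for large $k$ and by Carenini [3] for all $k\ge3$; see also [20]. Second, Coja-Oghlan and Panagiotou [6] proved that
$$r_k=2^k\ln2-\tfrac{1+\ln2}{2}+o_k(1),\tag{1}$$
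where $o_k(1)$ tends to $0$ as $k\to\infty$. Such results are usually stated for independent clauses. This makes no difference, since $O(n)$ independent clauses are whp distinct.

Throughout, $\omega=\omega(n)$ is any integer sequence with $\omega\to\infty$ and $\omega=o(n)$. Our main result replaces the condition $m\ge c(k)n$ by $m\ge\tau+\omega$.

**Theorem 1.** *There are $k_0$ and a sequence $\varepsilon_k\to0$ such that for every $k\ge k_0$ the following hold whp.*

1. *$\left|U_{\tau+\omega}-2^{-k-1}n\right|\le\varepsilon_k2^{-k}n$.*
2. *For every $m\ge\tau+\omega$, each component of the residual formula of $F_m$ has at most $\ln n$ variables.*
3. *For every $m\ge\tau+\omega$, the formula $F_m$ has at most $2^{(1/2+\varepsilon_k)2^{-k}n}$ solutions. Any two of them are joined by a path of solutions that changes at most $\ln n$ variables per step.*

The next theorem shows that this range is best possible up to the term $\omega$. It also shows that freezing is sudden for every $k\ge3$. Put
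$$\kappa=k2^{1-k},\qquad \varphi_k=\sup\{y\in(0,1):\ -\ln(1-x)>\kappa r_kx^{k-1}\text{ for all }0<x\le y\}.$$
Since $-\ln(1-x)>x$, we have $\varphi_k\ge(2k\ln2)^{-1/(k-2)}=1-O(\ln k/k)$. The bound $r_3<4.5$ of [8], together with $-\ln(1-x)>x+x^2/2$, gives $\varphi_3>1/3$.

**Theorem 2.** *Let $k\ge3$.*

1. *For every fixed $\theta>0$, whp $f_{\tau-\omega}<\theta n$.*
2. *For every fixed $y<\varphi_k$, whp $f_{\tau+\omega}>yn$.*
3. *There is $C=C(k)$ such that $\Pr[f_{\tau-1}\le\theta n]\le C\theta^{k-2}+o(1)$ for every $\theta>0$.*

Item 3 is a statement about ordinary random $k$-SAT. It says that the last satisfiable formula of the unrestricted process has a linear number of frozen variables.

Finally, we identify the constant in the exponent of (i).

**Theorem 3.** *Let $k\ge3$, let $m=m(n)$ satisfy $\liminf m/n>r_k$, and put $\mu=ne^{-\kappa m/n}$.*

1. *If $\mu\to\infty$, then whp $(1-o(1))\mu\le U_m\le C_k\mu$. Here $C_k$ depends only on $k$, and $C_k=(1+o_k(1))2^{k-1}$.*
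2. *If $\mu\to0$, then whp $F_m$ has exactly one solution.*

Thus the solution becomes unique at $m=\frac{2^{k-1}}{k}n\ln n$, within a window of order $n$. In [17] uniqueness is shown for $m\ge cn\log n$ with $c$ sufficiently large.

A formula with $U$ non-frozen variables has at most $2^U$ solutions. So Theorems 2 and 3 give (i) and (iii) for every $k\ge3$ at every fixed density above $r_k$. We extend (ii) down to the threshold only for $k\ge k_0$.

### 1.2 Related Work and Techniques

The single-cluster structure at large constant density was also established for planted formulas [12] and for uniformly random satisfiable formulas [5]. For the latter, Feige, Flaxman and Vilenchik [11] bounded the diameter of the solution space by $O(k2^{-k}n)$ at density $(1+o_k(1))2^k\ln2$. Achlioptas and Ricci-Tersenghi [1] found variables frozen within individual clusters below the threshold.

Monasson et al. [19] predicted that the backbone of random $k$-SAT is discontinuous at the threshold for $k\ge3$. Theorem 2 is a hitting-time form of this prediction. Rigorous discontinuity results are known for a related parameter, the spine [16].

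Panchenko [21], building on work of Carenini and OpenAI, showed that at any fixed density above $r_k$ every assignment violates linearly many clauses. It follows that the process then has a positive fraction of frozen variables. That deduction does not keep the fraction away from zero as the density approaches $r_k$.

To prove Theorem 2 we add a variable and study the $(k-1)$-clauses it imposes on the others. This cavity step is used to bound the number of frozen variables in the recent proof [20] of the satisfiability conjecture; see the exposition [14]. Trading short clauses for several long ones goes back to Friedgut [13] and is central in [3, 20]. The inequality defining $\varphi_k$ resembles the fixed-point equation for frozen variables of random linear systems [4]. We add three things:

- we restrict the cavity step to a given range of $f_m$;
- we iterate it over the number of variables;
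- we simulate short clauses using literals that are already frozen, which works in the presence of rejections.

To prove Theorem 1 we compare the process with the planted model, applying Harris's inequality to the event that a given assignment is the final solution. DeMarco and Kahn [7] use this inequality in a similar way for maximum cuts. The estimates for the planted model are of the kind used in [1], and counting trees outside a core follows [2, 12, 17]. The constant $2^{-k-1}$ comes from a first-moment count modelled on the count of covers in [6].

### 1.3 Paper's Structure

Section 2 states three propositions about the process and derives the theorems from them. The propositions are proved in Sections 3, 4 and 5. Section 6 lists what remains open.

## 2 Properties of the Process

### 2.1 Preliminaries and Techniques

Call a literal **dead** if it is false in all solutions of the current formula. Dead literals stay dead, so $f_m$ is nondecreasing. A clause is rejected exactly when all its literals are dead.

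We often work in continuous time. Each $k$-clause over $x_1,x_2,\dots$ *arrives* at the points of its own rate-one Poisson process. Run the process on the clauses over $x_1,\dots,x_N$ in order of arrival. Write $F^N(t)$, $f^N(t)$ and $U^N(t)$ for the formula and its numbers of frozen and non-frozen variables at time $t$. We drop the superscript when $N=n$.

Repeated arrivals of a clause change nothing. The order of the first arrivals is uniform and independent of the sorted sequence of their times, so this is the original process with a random clock. If $tM=O(n\log n)$, then whp $tM+o(n^{2/3})$ distinct clauses arrive by time $t$. We will also use the identity
$$2\binom{n-1}{k-1}=\frac{\kappa M}{n}.\tag{2}$$

### 2.2 Adding a Variable

Take the clauses over $x_1,\dots,x_{N+1}$ that contain $x_{N+1}$ and have arrived by time $t$, and delete the literal on $x_{N+1}$ from each. Call the resulting set $Q(t)$. It is independent of the $N$-variable process. It contains each $(k-1)$-clause over $x_1,\dots,x_N$ independently with probability $1-e^{-2t}$.

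**Lemma 1.** *Suppose that $F^N(t)\wedge Q(t)$ is satisfiable and has $g$ frozen variables. Then $x_{N+1}$ is not frozen in $F^{N+1}(t)$, and $f^N(t)\le f^{N+1}(t)\le g$.*

**Proof.** Take any solution of $F^N(t)\wedge Q(t)$. Both of its extensions to $x_{N+1}$ satisfy $F^N(t)$ and all arrived clauses containing $x_{N+1}$. By induction over the arrivals, the larger process accepts all these clauses. It also rejects every clause that the smaller process rejects, since it has accepted the clauses responsible for the rejection.

Hence $F^{N+1}(t)$ consists of $F^N(t)$ and the arrived clauses containing $x_{N+1}$. Its solutions restrict to solutions of $F^N(t)$, and they include both extensions of every solution of $F^N(t)\wedge Q(t)$. The claims follow. ∎

We combine the lemma with symmetry. For every set $I$ of integers,
$$\Pr\left[x_{N+1}\text{ is not frozen in }F^{N+1}(t),\ U^{N+1}(t)\in I\right]=\mathbb E\left[\frac{U^{N+1}(t)}{N+1}\,\mathbf 1_{\{U^{N+1}(t)\in I\}}\right].\tag{3}$$

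### 2.3 The Time Spent at Intermediate Levels

The key estimate says that the process spends a bounded expected number of steps with a frozen fraction that is positive but too small.

**Proposition 1.** *Let $k\ge3$, $\alpha>0$ and $0<y<1$ satisfy*
$$-\ln(1-x)>\kappa\alpha x^{k-1}\quad\text{for all }0<x\le y.\tag{4}$$
*There is $C=C(k,\alpha,y)$ such that for all large $n$ and all $\theta>0$,*
$$\sum_{m\le\alpha n}\Pr[\theta n\le f_m\le yn]\le C\theta^{-2}.$$

The proof is in Section 3.

### 2.4 The Non-Frozen Variables

Put $t(\beta)=\beta n/\binom nk$, so that about $\beta2^kn$ clauses arrive by time $t(\beta)$. The next two propositions describe the formula once most of its variables are frozen. They are proved in Sections 4 and 5.

**Proposition 2.** *For large $k$ the following holds whp. At every time $t\in[t(0.6),t(\ln n)]$ at which $U(t)\le n/10$, we have $U(t)\le2n/k^3$, and each component of the residual formula has at most $\ln n$ variables.*

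**Proposition 3.** *For every $\varepsilon>0$ and all sufficiently large $k$, whp either $U_{\tau+\omega}>2n/k^3$ or $|U_{\tau+\omega}-2^{-k-1}n|\le\varepsilon2^{-k}n$.*

### 2.5 Proof of Theorem 2

Fix $0<y<\varphi_k$. The function $-\ln(1-x)/x^{k-1}$ tends to infinity as $x\to0$. It therefore attains its minimum on $(0,y]$, and this minimum exceeds $\kappa r_k$. So (4) holds for some $\alpha>r_k$, and whp $\tau+\omega\le\alpha n$.

*Item 3.* We may assume $\theta\le y$. For $m\le\alpha n$, given the first $m$ steps, the next clause is rejected with probability at most $\binom{f_m}{k}/(M-m)\le(f_m/n)^k$. Split the range of $f_m$ dyadically. Proposition 1 gives
$$\Pr[f_{\tau-1}\le\theta n,\ \tau\le\alpha n]\le\sum_{m\le\alpha n}\mathbb E\left[(f_m/n)^k\mathbf 1_{\{f_m\le\theta n\}}\right]\le\sum_{i\ge0}(2^{-i}\theta)^k\,C(2^{-i-1}\theta)^{-2}.$$
Since $k\ge3$, the last sum is $O(\theta^{k-2})$.

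*Item 2.* Suppose that $f_{\tau-1}>\theta n$, $f_{\tau+\omega}\le yn$ and $\tau+\omega\le\alpha n$. Then at least $\omega$ indices $m\le\alpha n$ satisfy $\theta n\le f_m\le yn$. By Markov's inequality and item 3,
$$\Pr[f_{\tau+\omega}\le yn]\le O(\theta^{k-2})+\frac{C}{\theta^2\omega}+o(1).$$
Let $n\to\infty$ and then $\theta\to0$.

*Item 1.* Suppose that $f_m\ge\theta n$ and nothing has been rejected yet. No clause consisting of dead literals has been scanned, because all scanned clauses are satisfied. So the next step is a rejection with probability at least $\binom{f_m}{k}/M\ge c$, for a constant $c=c(k,\theta)>0$. Starting from the first $m$ with $f_m\ge\theta n$, we obtain $\Pr[f_{\tau-\omega}\ge\theta n]\le(1-c)^{\omega-1}\to0$. ∎

### 2.6 Proof of Theorem 3

*The lower bound.* Assume $\mu\to\infty$, so that $m=O(n\log n)$. Put $t=(m+n^{2/3})/M$. Then whp $U_m\ge U(t)$.

Fix an integer $J$ and let $n\le N<n+J$. Given $F^N(t)$, any one of its solutions satisfies $Q(t)$ with probability
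$$\exp\left(-2t\tbinom N{k-1}\right)=(1+o(1))\,\mu/n,$$
by (2). In that case Lemma 1 shows that $x_{N+1}$ is not frozen and $U^{N+1}(t)\le U^N(t)+1$. By (3),
$$(1+o(1))\frac\mu n\Pr[U^N(t)\le j]\le\frac{j+1}{n}\Pr[U^{N+1}(t)\le j+1].$$
Apply this $J$ times, starting from $N=n$ and $j=\lfloor(1-\varepsilon)\mu\rfloor$. We get $\Pr[U(t)\le(1-\varepsilon)\mu]\le(1-\varepsilon+o(1))^J$. As $J$ is arbitrary, this probability tends to $0$.

*The upper bounds.* Let $u<1$ be a constant such that whp $U_{\tau+\omega}\le un$. Theorem 2 provides one.

Suppose that at some step exactly $j$ variables are not frozen, where $1\le j\le un$. Consider the clauses made of $k-1$ dead literals and one literal on a non-frozen variable. None of them has been scanned: it could not have been rejected, and had it been accepted, that variable would now be frozen. Scanning any of them freezes a new variable. By (2), the number of non-frozen variables therefore drops at the next step with probability at least
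$$p_j=\frac{2j}{M}\binom{n-j}{k-1}=\frac{\kappa j}{n}\left(1-\frac jn\right)^{k-1}(1+O(1/n)).$$

Let $0\le v\le un$ be an integer. On the event $U_{\tau+\omega}\le un$, count the further steps until at most $v$ variables are non-frozen. This number is stochastically dominated by a sum $Y$ of independent geometric variables with parameters $p_j$, $v<j\le un$. We have $\operatorname{Var}Y=O(n^2/(v+1))$. For $v\ge1$,
$$\mathbb EY\le\frac n\kappa\left(\ln\frac{un}{v}+B(u)+o(1)\right),\qquad\text{where } B(u)=\int_0^u\frac{(1-x)^{1-k}-1}{x}\,dx .$$
For $v=0$ we have $\mathbb EY\le(n/\kappa)\ln n+O(n)$, so Chebyshev's inequality proves item 2.

For item 1, take any constant
$$C_k>u\,e^{B(u)+\kappa r_k}\tag{5}$$
and put $v=\lfloor C_k\mu\rfloor$. If $v>un$ we are done, since whp $m\ge\tau+\omega$. Otherwise $v\to\infty$ gives $\operatorname{Var}Y=o(n^2)$, and whp
$$\tau+\omega+Y\le\frac n\kappa\left(\kappa r_k+\ln\frac{u}{C_k}+\frac{\kappa m}{n}+B(u)+o(1)\right)<m .$$
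Hence whp $U_m\le C_k\mu$. The value of $C_k$ for large $k$ is obtained at the end of the next subsection. ∎

### 2.7 Proof of Theorem 1

For large $k$ we have $\varphi_k>0.9$, so whp $U_{\tau+\omega}\le n/10$ by Theorem 2. By (1), whp the first rejection occurs after time $t(0.6)$. By item 2 of Theorem 3, whp all variables are frozen by time $t(\ln n)$.

Proposition 2 now gives item 2 and the bound $U_{\tau+\omega}\le2n/k^3$. Item 1 follows from Proposition 3. The solution set is the product of the solution sets of the components, so item 3 follows from items 1 and 2. ∎

We may now take $u=(\frac12+\varepsilon_k)2^{-k}$ in (5). Then $B(u)=o_k(1)$, and $\kappa r_k=2k\ln2+o_k(1)$ by (1). This gives $C_k=(1+o_k(1))2^{k-1}$ and completes the proof of Theorem 3.

## 3 Proof of Proposition 1

We first compare the time spent in a range $[a,b]$ by the processes on $N$ and on $N+1$ variables.

**Lemma 2.** *Let $k\le a\le b$ be integers, let $N\ge a$ and $T>0$, and put*
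$$A_N=\int_0^T\Pr[a\le f^N(t)\le b]\,dt,\qquad\Lambda=2T\binom b{k-1},\qquad\delta=\frac{2kT}{a-k+1}.$$
*Then*
$$e^{-\Lambda}A_N\le\left(1-\frac a{N+1}\right)A_{N+1}+\delta .$$

**Proof.** Fix $t\le T$. Condition on a history $\mathcal H$ of the $N$-variable process up to time $t$ in which $a\le f^N(t)\le b$. Call a set $Q$ of $(k-1)$-clauses *harmless* if $F^N(t)\wedge Q$ is satisfiable and has at most $b$ frozen variables. We claim that
$$\Pr[Q(t)\text{ is harmless}\mid\mathcal H]\ge e^{-\Lambda}-\Pr[f^N(t+\delta)>b\mid\mathcal H].\tag{6}$$

To prove this we find a copy of $Q(t)$ in the future of the $N$-variable process. Put $a'=a-k+1$. For each $(k-1)$-clause $K$ over $x_1,\dots,x_N$, choose a set $L_K$ of $a'$ literals that are dead at time $t$ and whose variables do not occur in $K$.

Mark every arrival after time $t$ with one of its $k$ literals, chosen uniformly and independently. An arrival *represents* $K$ if it is a clause $K\vee\ell$ marked with $\ell$, for some $\ell\in L_K$. The arrivals representing different $K$ form independent Poisson processes of rate $a'/k$.

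Let $Q'$ be the set of those $K$ that are represented during the interval $(t,t+2kt/a']$. This interval has length at most $\delta$. Given $\mathcal H$, the set $Q'$ has the same law as $Q(t)$.

Call an arrival representing $K$ *bad* if, just before it, $f^N\le b$ and all literals of $K$ are dead. Whatever the past, bad arrivals occur at rate at most $\binom b{k-1}a'/k$. So with probability at least $\exp(-2t\binom b{k-1})\ge e^{-\Lambda}$ the interval contains no bad arrival.

Suppose that it contains none and that $f^N(t+\delta)\le b$. Then no representing arrival in the interval is rejected. The literals of $L_K$ are dead, so every solution of $F^N(t+\delta)$ satisfies $F^N(t)\wedge Q'$. Thus $F^N(t)\wedge Q'$ is satisfiable, and its frozen variables are frozen in $F^N(t+\delta)$. So $Q'$ is harmless, which proves (6).

If $Q(t)$ is harmless, Lemma 1 shows that $x_{N+1}$ is not frozen and $a\le f^{N+1}(t)\le b$. Averaging (6) over $\mathcal H$ and using (3), we get
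$$e^{-\Lambda}\Pr[a\le f^N(t)\le b]\le\left(1-\frac a{N+1}\right)\Pr[a\le f^{N+1}(t)\le b]+\Pr[f^N(t)\le b<f^N(t+\delta)].$$
Now integrate over $t\in[0,T]$. Since $f^N$ is nondecreasing, the set of $t$ with $f^N(t)\le b<f^N(t+\delta)$ always has length at most $\delta$. ∎

We now prove the proposition. For $\theta\le n^{-1/2}$ it is trivial, because the sum has $O(n)$ terms. Choose $\eta>0$ so small that
$$(1+\eta)^{k+1}\kappa\alpha x^{k-1}+\ln\left(1-\frac x{1+\eta}\right)\le-\eta x\quad\text{for all }0<x\le y.\tag{7}$$
This is possible by compactness. Indeed, the left side divided by $x$ extends continuously to $x=0$. For $\eta=0$ it is negative on all of $[0,y]$, by (4) and because $k\ge3$.

Let $a=xn$ be an integer with $\sqrt n\le a\le yn$. Put
$$b=\lfloor(1+\eta)a\rfloor,\qquad T=(1+\eta)\alpha n/M,\qquad J=\lfloor\eta n\rfloor .$$
By (2), $\Lambda\le(1+\eta)^{k+1}\kappa\alpha x^{k-1}$ for large $n$. For $n\le N<n+J$ we have $a/(N+1)\ge x/(1+\eta)$. So Lemma 2 and (7) give
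$$A_N\le e^{-\eta x}A_{N+1}+e^\Lambda\delta .$$
We iterate this $J$ times. Since $A_{n+J}\le T$, $\Lambda=O(1)$ and $\delta=O(T/(xn))$,
$$A_n\le e^{-\eta xJ}T+\frac{e^\Lambda\delta}{1-e^{-\eta x}}=O\left(\frac T{xn}\right)+O\left(\frac T{x^2n}\right)=O\left(\frac1{Mx^2}\right).$$

To return to discrete time, let $t_m$ be the time at which the $m$th distinct clause arrives. Uniformly for $m\le\alpha n$, whp $t_m\le T-1/M$. The gap $t_{m+1}-t_m$ is exponential with rate $M-m$ and is independent of $t_m$. So the expected length of $[t_m,t_{m+1})\cap[0,T]$ is at least $1/(3M)$ for large $n$. The times $t_m$ are independent of the permutation, and therefore
$$\sum_{m\le\alpha n}\Pr[a\le f_m\le b]\le3MA_n=O(x^{-2}).$$
Finally, cover the integers in $[\theta n,yn]$ by consecutive intervals $[a,b]$ of this form. Their left endpoints grow by a factor of at least $1+\eta$, so the bounds sum to $O(\theta^{-2})$. ∎

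## 4 Proof of Proposition 2

### 4.1 Comparison with the Planted Model

Consider the Poisson arrivals of clauses over $x_1,\dots,x_n$, possibly together with finitely many extra clauses of any length inserted at fixed times. Say that an assignment $\sigma$ *beats* $\sigma'$ if the earliest clause satisfied by exactly one of them is satisfied by $\sigma$. This is the lexicographic order on the vectors recording which clauses are satisfied. So almost surely a unique assignment, the **winner**, beats all others.

Let $\sigma^*$ be the winner when nothing is inserted. Let $G_\sigma(t)$ be the set of clauses that are satisfied by $\sigma$ and have a Poisson arrival by time $t$. For fixed $\sigma$ this is a planted random formula. We have
$$F(t)=G_{\sigma^*}(t).$$
To see this, use induction over the arrivals. The solutions of the current formula satisfy all accepted clauses and no rejected one. So a new clause violated by $\sigma^*$ cannot be accepted, or some solution would beat $\sigma^*$. A new clause satisfied by $\sigma^*$ is clearly accepted.

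**Lemma 3.** *Let $\tilde\sigma$ be the winner after any fixed insertions. For each $\sigma$, let $E_\sigma$ be an event that is determined by $G_\sigma(t)$ and is preserved when clauses are deleted from $G_\sigma(t)$. Then $\Pr[E_{\tilde\sigma}]\le\max_\sigma\Pr[E_\sigma]$.*

**Proof.** The winner depends only on the first arrival times, which are independent. Fix $\sigma$ and condition on the first arrival times of the clauses it violates. The event $\{\tilde\sigma=\sigma\}$ is preserved when a clause satisfied by $\sigma$ arrives earlier. The event $E_\sigma$ is preserved when such a clause arrives later, and it is independent of the conditioning.

Harris's inequality [15] says that an increasing and a decreasing event in independent variables are negatively correlated. Hence $\Pr[\tilde\sigma=\sigma,\ E_\sigma]\le\Pr[\tilde\sigma=\sigma]\Pr[E_\sigma]$. Now sum over $\sigma$. ∎

### 4.2 Variables That Can Be Flipped Locally

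Fix $\beta\in[0.6,\ln n]$ and put
$$t=t(\beta),\qquad u=\frac1{k^3\beta}<\frac2{k^3},\qquad s=\lceil\ln n\rceil .$$
Let $D_\sigma$ be the set of variables on which $\sigma$ differs from some solution of $G_\sigma(t)$ at Hamming distance at most $n/10$ from $\sigma$. Adding clauses to $G_\sigma(t)$ can only shrink $D_\sigma$.

**Lemma 4.** *Let $k$ be large and fix $\sigma$. Uniformly in $\beta$, we have $\Pr[|D_\sigma|\ge un]\le e^{-\Omega(n)}$. Also $\Pr[W\subseteq D_\sigma]\le2u^{|W|}$ for every set $W$ of at most $s+k$ variables.*

**Proof.** For $j\ge un$ and large $k$ we have $\binom nj\le(ek^3\beta)^j\le e^{0.1k\beta j}$.

Flipping a given set of $j$ variables in $\sigma$ yields a solution of $G_\sigma(t)$ with probability
$$\exp\left(-t\left[\tbinom nk-\tbinom{n-j}k\right]\right)\le\exp\left(-\beta n\left(1-e^{-kj/n}\right)\right).$$
For $un\le j\le n/k$ this is at most $e^{-0.63k\beta j}$. For $n/k\le j\le n/10$ it is at most $e^{-0.37n}$, while $\binom nj\le(10e)^{n/10}\le e^{0.34n}$. Note that $k\beta un=n/k^2$. So with probability $1-e^{-\Omega(n)}$, no solution has distance between $un$ and $n/10$ from $\sigma$.

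Call a set $X$ of variables *closed* if no clause of $G_\sigma(t)$ has exactly one literal on $X$ with that literal being its only true literal under $\sigma$. The set on which a solution differs from $\sigma$ is closed. Unions of closed sets are closed.

A given set of size $j\le2un$ is closed with probability $\exp(-tj\binom{n-j}{k-1})\le e^{-0.9k\beta j}$. So with probability $1-e^{-\Omega(n)}$ no closed set has size in $[un,2un]$.

On these two events, $D_\sigma$ is a union of closed sets of size less than $un$. Add these sets one at a time. The union is always closed, so it can neither enter nor jump over the range $[un,2un]$. This proves the first claim.

By symmetry, $D_\sigma$ is uniformly distributed given its size. Hence $\Pr[W\subseteq D_\sigma]\le u^{|W|}+e^{-\Omega(n)}$. This is at most $2u^{|W|}$, because $u^{|W|}\ge e^{-O(\log^2n)}$. ∎

### 4.3 Counting Trees

Put $D=D_{\sigma^*}$. A **link** is a clause that has arrived by time $2t$ and whose literals outside $D$ are all false under $\sigma^*$. Let $\Gamma$ be the graph on $D$ in which two variables are adjacent if they lie in a common link.

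**Lemma 5.** *For large $k$, the probability that $\Gamma$ has a component with at least $s$ vertices is $O(n^{-2})$, uniformly in $\beta$.*

**Proof.** Explore such a component from one of its variables, listing variables in the order of discovery and breaking ties by index. At each step, take the earliest listed variable that lies in a link containing an unlisted variable of $D$. Record that link, and list its new variables from $D$. Stop when the set $W$ of listed variables has size at least $s$.

This produces $h<s$ distinct links $C_1,\dots,C_h$, and $s\le|W|\le s+k$. Call a literal of $C_i$ *inner* if its variable is in $D$, and *outer* otherwise. The **pattern** of the exploration consists of the starting variable and, for each $i$, the inner literals and the outer variables of $C_i$. It omits the signs of the outer literals.

*The probability of a pattern.* We claim that a given pattern occurs with probability at most
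$$(2t)^h\cdot2u^{|W|}.\tag{8}$$
We use the multivariate Mecke formula [18, Theorem 4.4]. It computes an expected sum over $h$-tuples of distinct Poisson points by inserting $h$ points and integrating over their positions. It bounds our probability by an integral, over $h$ times in $[0,2t]$, of a sum over the outer signs. Each summand is the probability that, after $C_1,\dots,C_h$ are inserted at these times, the winner $\sigma$ falsifies all outer literals and $W\subseteq D_\sigma$. Here we may compute $D_\sigma$ without the inserted clauses, since that only enlarges it.

Let $\tilde\sigma$ be the winner when only the inner parts of $C_1,\dots,C_h$ are inserted, at the same times. It does not depend on the outer signs.

Suppose that the winner $\sigma$ for the full clauses falsifies all outer literals. Deleting these literals does not change which clauses $\sigma$ satisfies, and it does not help any other assignment. Hence $\sigma=\tilde\sigma$.

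Exactly one choice of outer signs makes all outer literals false under $\tilde\sigma$. So the whole sum over the signs is at most $\Pr[W\subseteq D_{\tilde\sigma}]$. By Lemmas 3 and 4 this is at most $2u^{|W|}$, which proves (8).

*The sum over patterns.* There are $n$ choices for the starting variable. The list positions of the variables from which the links are explored form a nondecreasing sequence in $\{1,\dots,s\}$ of length less than $s$. There are at most $4^s$ such sequences.

Given the variable from which it is explored, a link has $b\ge1$ new inner variables, $j\ge0$ further old inner variables, and $k-1-b-j$ outer variables. Give it weight $2t(100u)^b$. The total weight of the choices for one link is at most
$$2t\cdot2\sum_{b\ge1,\ j\ge0}\frac{(200un)^b(2s)^jn^{k-1-b-j}}{b!\,j!\,(k-1-b-j)!}=\frac{4t}{(k-1)!}\left[(n+2s+200un)^{k-1}-(n+2s)^{k-1}\right].$$
We have $tn^{k-1}/(k-1)!=(1+o(1))k\beta$. By the mean value theorem, for large $k$ the total weight is at most $900k^2\beta u=900/k\le1$.

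It follows that the sum of $(2t)^h(100u)^{|W|-1}$ over all patterns is at most $n4^s$. Since $|W|\ge s$, the sum of (8) over all patterns is at most $2\cdot100^{1-s}\cdot n4^s=O(n^{-2})$. ∎

We can now prove Proposition 2. Apply Lemmas 3, 4 and 5 to each of the $O(\log\log n)$ values $\beta=0.6\cdot2^i\le\ln n$. Whp, for all of them, $|D|<2n/k^3$ and every component of $\Gamma$ has at most $s-1\le\ln n$ vertices.

Let $t'\in[t(0.6),t(\ln n)]$ satisfy $U(t')\le n/10$, and choose one of these $\beta$ with $t(\beta)\le t'\le2t(\beta)$. Every solution of $F(t')$ satisfies $G_{\sigma^*}(t(\beta))$ and is within distance $n/10$ of $\sigma^*$. So all non-frozen variables lie in $D$.

If a clause survives in the residual formula, its literals on frozen variables are false under $\sigma^*$, so it is a link. Each component of the residual formula is therefore contained in a component of $\Gamma$. ∎

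## 5 Proof of Proposition 3

Let $m=\tau+\omega$. Define $\zeta\in\{0,1,*\}^n$ by giving each frozen variable of $F_m$ its value and each other variable a star. A literal is *true* if its variable has no star and $\zeta$ satisfies it. Call a clause *forbidden* if it has no true literal and at most one starred variable. Then $\zeta$ has two properties.

- (a) At most $\omega+1$ of the first $m$ clauses are forbidden.
- (b) Each variable without a star supplies the only true literal of one of the first $m$ clauses.

For (a), an accepted clause cannot be forbidden, since it would be violated or would freeze its starred variable. At most $\omega+1$ clauses have been rejected. For (b), flip a frozen variable in a solution and take a clause of $F_m$ that becomes violated.

Whp $\tau+\omega$ lies in a deterministic window of values $m=(r_k+o(1))n$. We may treat the first $2^kn$ clauses as independent, since independent clauses are whp distinct. Fix $m$ in the window and a vector $\zeta$ with $un$ stars, where $u\le2/k^3$. We bound the probability of (a) and (b).

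A random clause is forbidden with probability $q+o(1)$, where
$$q=2^{-k}(1-u)^{k-1}\left(1+(2k-1)u\right).$$
There are $e^{o(n)}$ choices for the positions of the forbidden clauses. The probability that no other position holds a forbidden clause is $(1-q)^{r_kn}e^{o(n)}$.

Condition on these positions. Each remaining clause has its only true literal on a given unstarred variable with probability $(\lambda+o(1))/m$, where
$$\lambda=\frac{r_kk2^{-k}(1+u)^{k-1}}{1-q}.$$
For a single clause, these events are disjoint for different variables. When balls are thrown independently into bins, the events that the bins are occupied are negatively associated [10]. So (b) has conditional probability at most $(1-e^{-\lambda}+o(1))^{(1-u)n}$.

There are at most $(e/u)^{un}2^{(1-u)n}$ vectors with $un$ stars. The probability that one of them satisfies (a) and (b) is thus at most $\exp(n(\Phi(u)+o(1)))$, uniformly in $u$, where
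$$\Phi(u)=u\ln\frac eu+(1-u)\ln2+r_k\ln(1-q)-(1-u)e^{-\lambda}$$
and $0\ln(e/0)=0$.

In the rest of the proof all implied constants are absolute. Since $k^2u\le2/k$, we have
$$q=2^{-k}\left(1+ku+O(u/k)\right),\qquad\lambda\le k\ln2+O(1/k).$$
Using (1) and $\ln(1-q)\le-q-q^2/2$, we obtain
$$r_k\ln(1-q)\le-\ln2-ku\ln2+2^{-k}\left(\tfrac12+o_k(1)\right)+O(u/k).$$
We also have $(1-u)e^{-\lambda}\ge(1-o_k(1))2^{-k}$. Write $u=z2^{-k}$. The terms $\pm ku\ln2$ cancel, and
$$2^k\Phi(u)\le z\left(1-\ln(2z)+O(1/k)\right)-\tfrac12+o_k(1).$$

The function $z(1-\ln(2z))$ is strictly concave, has maximum $\frac12$ at $z=\frac12$, and decreases faster than linearly as $z\to\infty$. So for fixed $\varepsilon>0$ and large $k$, the quantity $\Phi(u)$ is bounded above by a negative constant whenever $|z-\frac12|\ge\varepsilon$. A union bound over the $O(n^2)$ choices of $m$ and of the number of stars completes the proof. ∎

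## 6 Discussion

For large $k$, the structure found in [17] appears together with the first rejected clause. Three questions remain open.

First, for small $k$ we prove the jump, but we do not control the components of the residual formula just above $r_k$. We do not know whether they are small there when $k=3$.

Second, $\varphi_k$ is only a lower bound on the size of the jump, and Theorem 1 shows that it is not tight for large $k$. It would be interesting to know whether $f_{\tau+\omega}/n$ converges for each fixed $k$.

Third, our results are structural and do not improve the algorithmic theorem of [17]. We do not know whether a solution of $F_m$ can be found in polynomial time at every density above $r_k$.
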